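\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[On density of sums of polynomial sequences]{On density of sums of polynomial sequences in quotients of $PSL_2(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for any lattice in $PSL_2(\R)$ and any degree $d$, every non-periodic horocycle orbit is dense at the times $n_1^d+\dots+n_7^d$. The number of summands does not depend on $d$, so the times can be of arbitrary polynomial sparsity. This is a topological version, in seven variables, of the conjectures of Margulis and Shah on polynomial times. For co-compact lattices five summands suffice, and the powers may be replaced by arbitrary sublacunary sequences. The proof shows that adding summands increases a transversal dimension of the orbit closure.
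\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a lattice in $G:=PSL_2(\R)$. We give $X:=\Gamma\backslash G$ the metric induced by a left-invariant Riemannian metric on $G$, and we write
\[
h(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
a(y):=\begin{pmatrix}y^{\frac12}&0\\0&y^{-\frac12}\end{pmatrix},\quad
v(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
The \textit{horocycle flow} moves $p\in X$ to $ph(t)$, and $p$ is \textit{periodic} if $ph(t)=p$ for some $t\neq0$. The orbit of a non-periodic point is dense by a theorem of Hedlund \cite{hedlund}. Dani and Smillie proved that it equidistributes, also when sampled at the integers \cite{dani-smillie}.

Margulis and Shah conjectured that this remains true at polynomial times and at the times $n^{1+\gamma}$ for all $\gamma>0$; see \cite{gorodnik}. For integer polynomials, Bourgain's ergodic theorem handles almost every $p$ \cite{bourgain}, and Katz bounded the dimension of the exceptional set \cite{katz}. Much less is known for \textit{every} non-periodic $p$. Venkatesh proved that $ph(n^{1+\gamma})$ equidistributes for co-compact $\Gamma$ and small $\gamma$ \cite{venkatesh}, and the range of $\gamma$ was made independent of $\Gamma$ in \cite{tanis-vishe} and \cite{fft}. After work of Zheng on Diophantine points \cite{zheng}, Streck extended Venkatesh's theorem to all lattices \cite{streck}. For non-compact $X$, Kanigowski and Radziwi\l\l{} proved density for all $\gamma<1$ \cite{kr}. Their method needs closed horocycles and stops short of the squares, as discussed in \cite{andritsch}.

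Here we treat all degrees and all lattices, at the price of using several variables. Consider the times $n_1^d+\dots+n_m^d$. Once $m$ is about $d\log d$, they include all large integers \cite{brudern-wooley}, and density follows from \cite{dani-smillie}. For fixed $m$, on the other hand, only $O(T^{m/d})$ of them lie below $T$. We show that $m=7$ is nevertheless enough for every $d$. To our knowledge, no bound independent of $d$ was known.

For $B\subset\R$, let $N(B)$ be the number of intervals $[n,n+1)$, $n\in\Z$, that meet $B$. A set $A\subset\R$ has \textit{polynomial size} if, for some $\delta>0$, we have $N(A\cap[-L,L])\geq L^\delta$ for arbitrarily large $L$. It is \textit{sublacunary} if it contains a sequence with $|a_n|\to\infty$ and $a_{n+1}/a_n\to1$.

\begin{theorem}\label{thm:general}
Let $\Gamma\subset PSL_2(\R)$ be any lattice and let $p\in X$ be non-periodic. If $A_1$ has polynomial size and $A_2,\dots,A_7$ are sublacunary, then $ph(A_1+\dots+A_7)$ is dense in $X$. In particular,
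\[
\left\{ph\big(P_1(n_1)+\dots+P_7(n_7)\big): n_1,\dots,n_7\in\N\right\}
\]
is dense for any non-constant real polynomials $P_1,\dots,P_7$.
\end{theorem}

The theorem applies equally to $P_j(n)=n^{1+\gamma}$ for any $\gamma\geq0$, and the $n_j$ may be restricted to primes. In the compact case we need fewer summands and no assumption on their size.

\begin{theorem}\label{thm:compact}
Let $\Gamma$ be co-compact and let $p\in X$. If $A_1$ is unbounded and $A_2,\dots,A_5$ are sublacunary, then $ph(A_1+\dots+A_5)$ is dense in $X$.
\end{theorem}

For example, every orbit in a compact quotient is dense along the sums of five numbers of the form $2^m3^n$, although only $O((\log T)^{10})$ such sums lie below $T$.

These results do not settle the conjectures of Margulis and Shah, which ask for equidistribution in one variable. In the generality of our theorems, one summand cannot suffice: the $n\in\N$ for which $ph(n)$ lies in a given small ball form a set of positive density. We do not know whether two summands suffice.

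To prove the theorems, we study the closures $Y_j$ of $ph(A_1+\dots+A_j)$. Two nearby points drift apart along the flow. We have no control over where they are at a time $t\in A_j$, but we do control their relative position, because $A_j$ is sublacunary. This turns the small-scale structure of $Y_j$ transversal to the flow into structure of $Y_{j+1}$ along single horocycles. Conversely, many points on one long horocycle create transversal structure. Measuring the latter by an exponent $\theta$, we show that $\theta(Y_2)\geq\frac13$, however sparse the $A_j$ are, and that two further summands double $\theta$. Once $\theta$ exceeds $\frac12$, the remaining summands produce entire horocycles.

Several of the ideas have earlier sources. The drift is the basis of Ratner's work \cite{ratner}. Applying a sublacunary sequence to nearby points goes back to Furstenberg \cite{furstenberg}, see also \cite{boshernitzan}, and our configurations are a variant of his micro-sets \cite{microsets}. Growth of dimension under repeated sums was studied on the circle in \cite{lmp}. Our projection estimates follow Kaufman \cite{kaufman} and Falconer \cite{falconer}, and projection theorems were used to gain dimension along unipotent orbits by Lindenstrauss and Mohammadi \cite{lm}. Near the cusps we compare orbits with closed horocycles, as in \cite{sarnak-ubis}, \cite{streck} and \cite{kr}.

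Apart from textbook material, we use only two results. One is Hedlund's theorem. The other is Sarnak's theorem that closed horocycles equidistribute in $X$ as their period tends to infinity \cite{sarnak}.

We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$, and $f\asymp g$ if $f\ll g\ll f$. Unless stated otherwise, $C$ may depend only on $\Gamma$, $p$, the sets $A_j$ and the exponents in use. We put $e(t):=\exp(2\pi it)$.

\section{On the shearing of nearby orbits}
Both theorems are proved by contradiction. After translating the $A_j$, we may assume that each contains $0$. The sets
\[
Y_j:=\overline{ph(A_1+\dots+A_j)}
\]
then satisfy $Y_j\subset Y_jh(A_{j+1})\subset Y_{j+1}$. For the rest of the paper, we are in one of the following two cases.
\begin{itemize}
\item[(I)] The hypotheses of Theorem \ref{thm:general} hold and $Y_7\neq X$. We set $k:=5$.
\item[(II)] The hypotheses of Theorem \ref{thm:compact} hold and $Y_5\neq X$. We set $k:=4$.
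\end{itemize}
For $j\geq2$, fix a sequence in $A_j$ as in the definition of sublacunarity and call its eventual sign the \textit{sign} of $A_j$. If the numbers $t_i$ have this sign and $|t_i|\to\infty$, there are $a_i\in A_j$ with $a_i/t_i\to1$. We let $\Lambda_j$ be $[1,2]$ or $[-2,-1]$, according to the sign of $A_j$.

For each cusp of $X$, choose $\sigma_i\in G$ conjugating its stabilizer in $\Gamma$ to $h(\Z)$. The \textit{cusp vectors} of $z\in X$ are the bottom rows $\pm(c,d)$ of the matrices $\sigma_ig$, where $g$ runs over the representatives of $z$. There are none if $X$ is compact. If $w$ is a cusp vector of $z$, then $wg$ is one of $zg$. We use the following standard facts; see \cite[Chapter 2]{iwaniec}.
\begin{itemize}
\item[(C1)] Two cusp vectors of one point either have determinant $\gg_\Gamma1$ in absolute value or agree up to sign. In the second case, the corresponding matrices differ by a left factor in $h(\Z)$.
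\item[(C2)] A point is periodic if and only if it has a cusp vector $(0,d)$. Its period is then $d^2$.
\item[(C3)] A subset of $X$ is relatively compact if and only if its cusp vectors are bounded away from $0$. If cusp vectors of points $z_i$ converge to $w\neq0$, then a subsequence of $z_i$ converges to a point with cusp vector $w$.
\end{itemize}
Call a sequence $z_i$ \textit{degenerate} if it has cusp vectors $(c_i,d_i)$ with $c_i\to0$ and $d_i$ bounded. By (C2) and (C3), every sequence has a subsequence that either is degenerate or converges to a non-periodic point, and these two possibilities exclude each other.

\begin{observation}\label{obs:cusp}
Let $z_i$ be degenerate with $c_i\neq0$, and let $j\geq2$. For every sufficiently large $P$ there are $a_i\in A_j$, with $c_ia_i$ bounded, such that a subsequence of $z_ih(a_i)$ converges to a point of period $P$.
\end{observation}
\begin{proof}
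We may assume that $d_i\to d$ and that $c_i$ has constant sign. For $P>d^2$, one of the two choices of $t_i:=(\pm\sqrt P-d)/c_i$ has the sign of $A_j$. If $a_i/t_i\to1$, the cusp vectors $(c_i,d_i+c_ia_i)$ of $z_ih(a_i)$ converge to $(0,\pm\sqrt P)$.
\end{proof}

\begin{lemma}\label{lem:compact}
The set $Y_k$ is compact and contains no periodic point.
\end{lemma}
\begin{proof}
Otherwise we are in case (I), and $ph(A_1+\dots+A_5)$ contains a degenerate sequence. Its points are not periodic, so by Observation \ref{obs:cusp} the set $Y_6$ contains points of every large period $P$. As $A_7$ is unbounded, Baire's theorem shows that $A_7$ is dense modulo $P$ for a dense set of $P>0$. Hence $Y_7$ contains arbitrarily long closed horocycles, and Sarnak's theorem gives $Y_7=X$.
\end{proof}

Put $b(\alpha,\nu):=v(\nu)a(e^\alpha)$. Multiplying matrices, one finds that
\begin{equation}\label{eq:commute}
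b(\alpha,\nu)h(t)=h\left(e^\alpha t/q\right)b(\alpha-2\log q,\,q\nu)\quad\text{if } q:=1+\nu e^\alpha t>0.
\end{equation}
For $x=(x_0,x_1,x_2)\in\R^3$ we set $\Vert x\Vert:=\max(|x_1|,|x_2|)$, ignoring $x_0$, and
\[
g_T(x):=b(x_1/T,\,x_2/T^2)h(x_0),\qquad \pi_\lambda(x):=x_0+\lambda x_1-\lambda^2x_2.
\]
By \eqref{eq:commute}, uniformly for bounded $x$ and bounded $t/T$,
\begin{equation}\label{eq:shear}
g_T(x)h(t)=h\left(t+\pi_{t/T}(x)\right)\cdot o(1)\qquad\text{as }T\to\infty,
\end{equation}
where $o(1)$ denotes an element of $G$ tending to the identity.

A countable set $E\subset\R^3$ is a \textit{configuration} of $Z\subset X$ if there are $z_i\in X$ and $T_i\to\infty$ such that each $x\in E$ is a limit of points $x^{(i)}$ with $z_ig_{T_i}(x^{(i)})\in Z$. A set $B\subset\R$ is a \textit{pattern} of $Z$ if $zh(B)\subset Z$ for some $z\in X$. For $j<k$ and $\lambda\in\Lambda_{j+1}$,
\begin{equation}\label{eq:transfer}
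E\text{ is a configuration of }Y_j\ \Longrightarrow\ \pi_\lambda(E)\text{ is a pattern of }Y_{j+1}.
\end{equation}
Indeed, choose $a_i\in A_{j+1}$ with $a_i/T_i\to\lambda$. By \eqref{eq:shear} and the compactness of $Y_{j+1}$, the points $z_ih(a_i)$ have a limit point $z$, and $zh(\pi_\lambda(E))\subset Y_{j+1}$.

The failure of density forces all these projections to have gaps.

\begin{lemma}\label{lem:gaps}
There are $\eps>0$ and $H\geq1$ with the following property. If $j\leq k$, $E$ is a finite configuration of $Y_j$ and $\lambda\in\Lambda_{j+1}$, then every interval of length $H$ contains an interval of length $\eps$ disjoint from $\pi_\lambda(E)$.
\end{lemma}
\begin{proof}
Suppose not, and fix $n\in\N$. There are $j$, $E$, $\lambda$ and $u$ such that $\pi_\lambda(E)$ is $\frac1n$-dense in $[u-n,u+n]$. Take $z_i$ and $T_i$ as in the definition of a configuration, take $a_i\in A_{j+1}$ with $a_i/T_i\to\lambda$, and put $w:=z_ih(a_i+u)$ and $S:=\delta T_i$. If $\delta>0$ is small in terms of $E$ and $n$, and $i$ is then large, we have:
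\begin{itemize}
\item[(a)] for $|t|\leq S$ and $|r|\leq n$, the point $wh(t+r)$ is within $O(\frac1n)$ of $Y_{k+1}h(t)$;
\item[(b)] no cusp vector of $w$ has $|c|\leq n/S$ and $|d|\leq n$.
\end{itemize}
Here (a) is \eqref{eq:shear} at the time $a_i+t$. If (b) failed for infinitely many $i$, a subsequence of $z_i$ would be degenerate. This is impossible by Lemma \ref{lem:compact}, since $z_ih(x_0)$ approaches $Y_k$ for $x\in E$.

We obtain $w_n$ and $S_n$ for each $n$. If a subsequence of $w_n$ converges to a non-periodic point, then by (a) its whole orbit lies in $Y_{k+1}$, and $Y_{k+1}=X$ by Hedlund's theorem. Otherwise we are in case (I) and may assume that $w_n$ is degenerate. By (b), $|c_n|>n/S_n$ for large $n$. For each large $P$, Observation \ref{obs:cusp} therefore gives $t_n\in A_7$ with $t_n=o(S_n)$ such that $w_nh(t_n)$ accumulates at a point of period $P$. By (a), the whole orbit of this point lies in $Y_7$, and so $Y_7=X$ by Sarnak's theorem.
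\end{proof}

\section{On the transversal size of orbit closures}
Let $\Omega:=Y_k$ in case (I) and $\Omega:=X$ in case (II). By compactness, there are finitely many base points $w\in X$ such that every $y\in\Omega$ can be written as
\[
y=w\,b(\alpha,\nu)h(u),\qquad|\alpha|,|\nu|,|u|\leq1.
\]
We fix one such representation for each $y$ and put $\bar y:=yh(-u)$. If $y$ and $y'$ have the same base point, then
\begin{equation}\label{eq:coords}
\bar y'=\bar y\,b\big(\alpha'-\alpha,\,e^\alpha(\nu'-\nu)\big),
\end{equation}
and we set
\[
\rho_T(y,y'):=\max\left(T|\alpha-\alpha'|,\,T^2|\nu-\nu'|\right).
\]
For different base points we set $\rho_T:=\infty$. A set is \textit{$T$-separated} if $\rho_T\geq1$ for any two of its points. For $Z\subset\Omega$, let $n(Z,T)$ be the largest size of a $T$-separated subset. Then $Z$ can be split into $O(n(Z,T))$ sets of $\rho_T$-diameter at most $1$, which we call \textit{$T$-cells}.

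\begin{definition}
A set $Z\subset\Omega$ is $(s,\kappa)$-thick if for every $K$ there are arbitrarily large $T$ and non-empty $T$-separated sets $F\subset Z$ such that
\[
|\{y'\in F:\rho_T(y,y')\leq r\}|\geq\kappa r^s\quad\text{for all }y\in F\text{ and }1\leq r\leq K.
\]
We let $\theta(Z)$ be the supremum of all $s\geq0$ such that $Z$ is $(s,\kappa)$-thick for some $\kappa>0$.
\end{definition}

\begin{lemma}\label{lem:prune}
Let $0<s<s'$ and $C_1\geq1$. There is $\kappa=\kappa(s,s',C_1)>0$ such that the following holds for any $Z\subset\Omega$ that is not $(s,\kappa)$-thick, with implied constants that may depend on $Z$ and $C_1$.
\begin{itemize}
\item[(i)] We have $n(Z,T)\ll T^{2s'}$ for $T\geq1$.
\item[(ii)] Let $T>0$ and $M\geq1$. If any two distinct points of $F\subset Z$ satisfy $1\leq T|\alpha-\alpha'|\leq M$ and $\rho_T\leq C_1T|\alpha-\alpha'|$, then $|F|\ll M^{s'}$.
\end{itemize}
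\end{lemma}
\begin{proof}
There are $K$ and $T_0$ such that for $T\geq T_0$, any non-empty $T$-separated $F\subset Z$ has a point whose $\rho_T$-ball of some radius $r\in[1,K]$ contains fewer than $\kappa r^s$ points of $F$. Necessarily $r>\kappa^{-1/s}$. Remove this ball from $F$ and repeat until nothing is left. For a power of two $R$, let $F_R$ be the set of centres used with $R\leq r<2R$. Its points have mutual $\rho_T$-distance at least $R$, and
\begin{equation}\label{eq:prune}
|F|\leq\sum_{\frac12\kappa^{-1/s}\leq R\leq K}\kappa(2R)^s|F_R|.
\end{equation}
Choose $\kappa$ so small that all these $R$ exceed $4C_1$ and $\sum_R\kappa(2R)^s(C_1/R)^{s'}\leq1$, whatever the value of $K$.

For (i), note that $F_R$ is $(T/\sqrt R)$-separated. The bound is trivial for $T\leq\max(T_0,K)$, and it follows for larger $T$ from \eqref{eq:prune} by induction.

In (ii), the size of $F$ is bounded if $M\leq K$ or $T\leq T_0$. Otherwise $F_R$ satisfies the hypothesis of (ii) with $C_1T/R$ and $C_1M/R$ in place of $T$ and $M$. The bound follows from \eqref{eq:prune} by induction on $M$.
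\end{proof}

Next we show that points on one horocycle are transversally separated, unless this horocycle is almost closed. Fix a small $\eta=\eta(\Gamma)>0$. We call $z\in X$ \textit{$L$-cuspidal} if it has a cusp vector with $|c|\leq\eta L^{-\frac12}$ and $|d|\leq3L^{\frac12}$. We call $z'$ \textit{$L$-close} to $z$ if
\[
z'=zh(u)b(\alpha,\nu)h(u')\quad\text{with }|u|,|u'|\leq1,\ |\alpha|\leq3/L,\ |\nu|\leq3/L^2.
\]
By \eqref{eq:coords}, two points of an $L$-cell are $L$-close.

\begin{lemma}\label{lem:separate}
\textup{(i)} A non-periodic point fails to be $L$-cuspidal for infinitely many powers of two $L$.

\textup{(ii)} There is a constant $C$ such that the following holds for all large $L$. Suppose that $z$ is not $L$-cuspidal, that $z'$ is $L$-close to $z$, and that $|t|,|t'|\leq L$. If $y:=zh(t)$ and $y':=z'h(t')$ lie in $\Omega$ and $\rho_{C\sqrt L}(y,y')\leq1$, then $|t-t'|\leq C$.
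\end{lemma}
\begin{proof}
(i) Cusp vectors showing that a point is $L$-cuspidal and $2L$-cuspidal have determinant at most $7\eta$, so they agree up to sign by (C1). If this happens for all large powers of two, the common vector has $c=0$.

(ii) We have $\bar y=zh(t_0)$ with $t_0=t+O(1)$. By \eqref{eq:commute},
\[
\bar y'=zh(t_1)\,b\left(O(L^{-1}),O(L^{-2})\right)\quad\text{with }t_1=t'+O(1).
\]
It suffices to show that $\tau:=t_1-t_0$ vanishes. For $L\geq C^2$, comparison with \eqref{eq:coords} gives $\bar yh(\tau)=\bar yb(\alpha,\nu)$ with $\alpha\ll C^{-1}$ and $\nu\ll C^{-2}L^{-1}$. So
\[
b(\alpha,\nu)h(-\tau)=\begin{pmatrix}e^{\alpha/2}&-\tau e^{\alpha/2}\\ \nu e^{\alpha/2}&e^{-\alpha/2}-\nu\tau e^{\alpha/2}\end{pmatrix}
\]
fixes $\bar y$ and has trace $2+O(C^{-2})$. The traces of the elliptic and hyperbolic elements of $\Gamma$ stay away from $\pm2$. If $\tau\neq0$ and $C$ is large, the matrix is therefore parabolic, and it equals
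\[
(\sigma_ig)^{-1}h(m)\,\sigma_ig=\begin{pmatrix}1+mcd&md^2\\-mc^2&1-mcd\end{pmatrix}
\]
for an integer $m\neq0$ and a cusp vector $(c,d)$ of $\bar y$. Hence $|d|\leq2L^{\frac12}$ and $c\ll C^{-1}L^{-\frac12}$. For large $C$, the cusp vector $(c,d-ct_0)$ of $z$ then shows that $z$ is $L$-cuspidal, a contradiction.
\end{proof}

The next lemma turns large patterns into thickness. It will be important that $\kappa$ does not depend on $Z$.

\begin{lemma}\label{lem:leaf}
For $0<s<s'$ there is $\kappa>0$ with the following property. If $Z\subset Y_k$ has patterns $B\subset[0,L]$ with $N(B)\geq L^{s'}$ for arbitrarily large $L$, then $Z$ is $(s,\kappa)$-thick.
\end{lemma}
\begin{proof}
Fix $s<s_1<s'$ and let $\kappa=\kappa(s,s_1,C_1)$ be as in Lemma \ref{lem:prune}, where $C_1$ will not depend on $Z$. Suppose that $Z$ is not $(s,\kappa)$-thick. Let $zh(B)\subset Z$, where the elements of $B\subset[0,L]$ are at least $3$ apart and $L$ is large. It suffices to show that $|B|\ll_Z L^{s_1}\log L$. If $z$ is not $L$-cuspidal, Lemmas \ref{lem:separate} and \ref{lem:prune} give $|B|\ll n(Z,C\sqrt L)\ll_Z L^{s_1}$.

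Otherwise, let $(c,d)$ be a cusp vector showing that $z$ is $L$-cuspidal. By Lemma \ref{lem:compact}, $c\neq0$. For $t\in B$ and $y=zh(t)$, write $\bar y=zh(\bar t)$ with $|t-\bar t|\leq1$. This point has the cusp vector $(c,d_t)$, where $d_t:=d+c\bar t$, and $1\ll|d_t|\leq4L^{\frac12}$ by (C3). Split $B$ into $O(\log L)$ parts on which $d_t$ has constant sign and $D\leq|d_t|\leq2D$ for some $D\gg1$. For a large constant $C'$, split each part into $O_Z(D^{2s_1})$ classes according to the $C'D$-cell of $zh(t)$. We show that each class has $O_Z((L/D^2)^{s_1})$ elements.

Let $t\neq t'$ lie in one class and put $\Delta:=\bar t'-\bar t\neq0$. By \eqref{eq:coords}, $\bar y'=\bar yb(\alpha,\nu)$ with $|\alpha|\leq1$ and $|\nu|\leq3(C'D)^{-2}$. Thus $\bar y'$ has the two cusp vectors
\[
(c,d_{t'})\quad\text{and}\quad\left((c+\nu d_t)e^{\alpha/2},\,d_te^{-\alpha/2}\right).
\]
Their determinant is at most an absolute constant times $\eta+C'^{-2}$, so they are equal by (C1). This gives
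\[
e^{-\alpha/2}=d_{t'}/d_t=1+c\Delta/d_t,\qquad\nu=c\,(e^{-\alpha/2}-1)/d_t.
\]
Moreover, if $g$ is the matrix giving the cusp vector $(c,d_t)$ of $\bar y$, then (C1) shows that $gh(\Delta)=h(m)gb(\alpha,\nu)$ for some $m\in\Z$. Evaluating these M\"obius transformations at $0$ gives $\Delta=md_td_{t'}$, so $|\Delta|\geq D^2$.

We conclude that $|\alpha|\asymp|c\Delta|/D$ and $\nu\ll|c\alpha|/D$. For a suitable $T\asymp(|c|D)^{-1}$, all pairs in the class therefore satisfy
\[
1\leq T|\alpha|\ll L/D^2,\qquad T^2|\nu|\ll T|\alpha|.
\]
Lemma \ref{lem:prune} (ii) now gives the required bound.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:compact}}
The contradiction comes from two propositions. The first is a lower bound for $\theta$ that does not depend on how sparse the $A_j$ are.

\begin{prop}\label{prop:start}
In case \textup{(I)}, $\theta(Y_2)\geq\frac13$. In case \textup{(II)}, $\theta(Y_3)\geq\frac6{11}$.
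\end{prop}

\begin{prop}\label{prop:double}
If $j\leq k-1$, then $\theta(Y_j)\leq\frac12$. If $j\leq k-2$, then $\theta(Y_{j+2})\geq2\theta(Y_j)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:compact} assuming the propositions]
In case (I), where $k=5$, we get $\frac23\leq2\theta(Y_2)\leq\theta(Y_4)\leq\frac12$. In case (II), where $k=4$, we get $\frac6{11}\leq\theta(Y_3)\leq\frac12$. So neither case can occur.
\end{proof}

For Proposition \ref{prop:start}, the point is that varying $\lambda$ in \eqref{eq:transfer} produces more patterns than a small set can contain.

\begin{proof}[Proof of Proposition \ref{prop:start} in case \textup{(I)}]
We have to count at a scale that is not cuspidal. For this we need a configuration with points at essentially all scales.

\begin{claim}\label{claim:scales}
The set $Y_1$ has a configuration $\{x^0,x^1,x^2,\dots\}$ with $|x^n_0|\leq1$, $\Vert x^0\Vert=0$, $\Vert x^n\Vert\to\infty$ and $\log\Vert x^{n+1}\Vert/\log\Vert x^n\Vert\to1$.
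\end{claim}

We first finish the proof using the claim. By \eqref{eq:transfer}, for every $\lambda\in\Lambda_2$ there is $z_\lambda\in Y_2$ such that for all $n$,
\[
z_\lambda h(\tau_n(\lambda))\in Y_2,\quad\text{where }\tau_n(\lambda):=\pi_\lambda(x^n-x^0).
\]
Let $\Lambda(L)$ be the set of $\lambda$ for which $z_\lambda$ is not $L$-cuspidal. By Lemmas \ref{lem:compact} and \ref{lem:separate} (i), each $\lambda$ lies in $\Lambda(L)$ for infinitely many powers of two $L$. By Borel--Cantelli, $\Lambda(L)$ has outer measure at least $(\log L)^{-2}$ for arbitrarily large $L$.

For such an $L$, choose $n$ with $L^{1-o(1)}\leq\Vert x^n\Vert\leq L/10$, and put $N:=N(\tau_n(\Lambda(L)))$. The quadratic $\tau_n$ has derivative at least $\delta\Vert x^n\Vert$ in absolute value outside a subset of $\Lambda_2$ of measure $O(\delta)$. So $\Lambda(L)$ has outer measure $\ll\delta+N/(\delta\Vert x^n\Vert)$ for all $\delta>0$, which gives $N\geq L^{1-o(1)}$.

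On the other hand, let $\lambda\in\Lambda(L)$. By Lemma \ref{lem:separate} (ii), the $L$-cell of $z_\lambda$ and the $C\sqrt L$-cell of $z_\lambda h(\tau_n(\lambda))$ determine $\tau_n(\lambda)$ up to $C$. For any $s>\theta(Y_2)$, Lemma \ref{lem:prune} thus gives
\[
N\ll n(Y_2,L)\,n(Y_2,C\sqrt L)\ll L^{3s}.
\]
Hence $s\geq\frac13$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:scales}]
As $A_1$ is a pattern of $Y_1$ of polynomial size, Lemma \ref{lem:leaf} shows that $Y_1$ is $(s,\kappa)$-thick for some $s,\kappa>0$. Consider the distance $\varrho:=\max(|\alpha-\alpha'|,|\nu-\nu'|^{\frac12})$. For every $K$ and arbitrarily large $T$, there is a set $F\subset Y_1$ of at least $\kappa K^s$ points with a common base point and mutual distances $1/T\leq\varrho\leq2K/T$.

Any set can be split into $512$ parts whose $\varrho$-diameters are at least eight times smaller. Starting from $F$ and repeatedly passing to the largest part, we find $y\in F$ with the following property: for $\gg\log K$ integers $\ell$, some $y_\ell\in F$ satisfies $2^{-\ell-1}<\varrho(y,y_\ell)\leq2^{-\ell}$. These $\ell$ lie in an interval $I$ of length $\asymp\log K$. For all other $\ell\in\Z$ put $y_\ell:=y$. By \eqref{eq:coords}, $y_\ell=\bar yg_{2^\ell}(\omega(\ell))$ with $\omega(\ell)\in[-1,1]^2\times[-3,3]$, and $\Vert\omega(\ell)\Vert\geq\frac1{12}$ for a proportion $\gg1$ of the $\ell\in I$.

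Choose $\ell\in I$ uniformly at random and let $K$ and $T/K$ tend to infinity. Along a subsequence, the law of $(\omega(\ell-m))_{m\in\Z}$ converges to the law of a stationary sequence $(\omega^m)_{m\in\Z}$, and $\Vert\omega^0\Vert\geq\frac1{12}$ with positive probability. We have
\[
g_{2^{\ell-m}}(\omega)=g_{2^\ell}(\omega_0,2^m\omega_1,4^m\omega_2).
\]
So for every sequence in the support of the limit law, the points $(\omega^m_0,2^m\omega^m_1,4^m\omega^m_2)$, $m\geq0$, form a configuration of $Y_1$. We may add to it a point $x^0$ with $\Vert x^0\Vert=0$, coming from $y$ itself.

Suppose that for some $\delta>0$ the event $|\omega_2^0|\geq\delta$ has positive probability. By the ergodic theorem, there is a sequence in the support for which the $m\geq0$ with $|\omega_2^m|\geq\delta$ have a positive density. The corresponding points have size comparable to $4^m$, and the ratio of consecutive such $m$ tends to $1$, as required. If there is no such $\delta$, then almost surely all $\omega^m_2$ vanish. We then argue in the same way with the event $|\omega_1^0|\geq\frac1{12}$, obtaining points of size comparable to $2^m$.
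\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start} in case \textup{(II)}]
Here no point is $L$-cuspidal, and we count parallelograms instead of pairs.

\begin{claim}\label{claim:parallel}
For all $\tau_1,\tau_2>0$, the set $\{0,\tau_1,\tau_2,\tau_1+\tau_2\}$ is a pattern of $Y_3$.
\end{claim}

Again we postpone the proof. Say that a finite set $B\subset\Z$ \textit{realizes} $(\tau_1,\tau_2)$ if it contains a translate of $\{0,\tau_1,\tau_2,\tau_1+\tau_2\}$. Then $B$ realizes at most $3|B|^{8/3}$ pairs. To see this, let $r(\tau):=|B\cap(B-\tau)|$ and $R:=|B|^{2/3}$, and note that $\sum_\tau r(\tau)=|B|^2$. Each $\tau_1$ occurs with at most $r(\tau_1)^2$ values of $\tau_2$. So at most $R|B|^2$ of the realized pairs have $r(\tau_1)\leq R$, and the same holds for $\tau_2$. At most $(|B|^2/R)^2$ pairs remain.

Let $s>\theta(Y_3)$ and let $L$ be a large integer. Divide $[-1,1]^2$ into squares $Q$ of side $1/(100L)$. For each base point $w$ and each $Q$, let $B_{w,Q}$ be the set of integers $|m|\leq3L$ such that
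\[
wb(\alpha,\nu)a(L)^{-1}h(t)\in Y_3\quad\text{for some }(\alpha,\nu)\in Q\text{ and }t\in[m,m+1).
\]
Any $z\in X$ has the form $wb(\alpha,\nu)a(L)^{-1}h(t)$ with $|t|\leq L$, as one sees from the coordinates of $za(L)$. By Claim \ref{claim:parallel}, each of the $L^2$ integer pairs in $[1,L]^2$ is thus realized by some $B_{w,Q}$.

The points $wb(\alpha,\nu)a(L)^{-1}$ with $(\alpha,\nu)\in Q$ are $4L$-close to each other, so Lemmas \ref{lem:separate} (ii) and \ref{lem:prune} give $|B_{w,Q}|\ll L^s$. Next, each triple $(w,Q,m)$ with $m\in B_{w,Q}$ describes a box with sides $\asymp1/L$, in a bounded range of coordinates $(\alpha,\nu,u)$, whose image under the local diffeomorphism $wb(\alpha,\nu)h(u)$ meets $Y_3a(L)$. Right multiplication by $a(L)$ maps an $L$-cell to a set of diameter $O(1/L)$, which meets the images of $O(1)$ boxes. Therefore $\sum|B_{w,Q}|\ll n(Y_3,L)\ll L^{2s}$. Altogether,
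\[
L^2\leq3\sum_{w,Q}|B_{w,Q}|^{\frac83}\ll L^{2s+\frac53s},
\]
which gives $s\geq\frac6{11}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:parallel}]
Let $y_i\in X$, and let $B_i\subset\R$ be finite sets with $|B_i|\to\infty$ whose elements are more than $C$ apart. By the pigeonhole principle, there are $\beta_i\neq\beta_i'$ in $B_i$ such that $y_ih(\beta_i)$ and $y_ih(\beta_i')$ have the same base point and coordinates differing by $o(1)$. By Lemma \ref{lem:separate} (ii), their $\rho_{T_i}$-distance equals $1$ for some $T_i\leq C\sqrt{\operatorname{diam}B_i}$, and $T_i\to\infty$. After passing to a subsequence, \eqref{eq:coords} and \eqref{eq:shear} give an $x$ with $x_0=0$ and $\Vert x\Vert>0$ such that
\begin{equation}\label{eq:pair}
y_ih(\beta_i'+t_i)=y_ih\big(\beta_i+t_i+\pi_\lambda(x)\big)\cdot o(1)\quad\text{whenever }t_i/T_i\to\lambda.
\end{equation}
Note that $|\pi_\lambda(x)|$ takes every positive value on each of the half-lines $\lambda>0$ and $\lambda<0$.

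We use this twice. First take $y_i=p$ and $B_i\subset A_1$, and choose $\lambda$ with the sign of $A_2$ such that $|\pi_\lambda(x)|=\tau_1$. As $A_2$ is sublacunary, it contains sets $B_i'$ of the above kind with $\max_{t\in B_i'}|t/T_i-\lambda|\to0$. Apply the argument again to the points $ph(\beta_i)$ and the sets $B_i'$. This gives $\gamma_i,\gamma_i'\in B'_i$, a vector $x'$ and scales $S_i\to\infty$ with $S_i\ll\sqrt{T_i}$. Choose $\lambda'$ with the sign of $A_3$ such that $|\pi_{\lambda'}(x')|=\tau_2$, and $a_i\in A_3$ with $a_i/S_i\to\lambda'$.

Since $a_i=o(T_i)$, the first instance of \eqref{eq:pair} applies to both $t_i=\gamma_i+a_i$ and $t_i=\gamma_i'+a_i$. The second applies to $t_i=a_i$. Along a subsequence, the four points
\[
ph(\beta+\gamma+a_i)\in Y_3,\qquad\beta\in\{\beta_i,\beta_i'\},\ \gamma\in\{\gamma_i,\gamma_i'\},
\]
thus converge to the points of $zh(\{0,\pi_\lambda(x)\}+\{0,\pi_{\lambda'}(x')\})$ for some $z\in X$. This pattern is a translate of the required one.
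\end{proof}

It remains to prove Proposition \ref{prop:double}. The first of the two new summands produces many points that each carry a large pattern. The second shears these patterns onto a single horocycle.

\begin{proof}[Proof of Proposition \ref{prop:double}]
We start by expressing Lemma \ref{lem:gaps} in terms of the Fourier transform. Put $W(\xi):=\min(|\xi|,|\xi|^{-4})$.

\begin{claim}\label{claim:fourier}
Let $E$ be a finite configuration of $Y_j$ with $j\leq k$. Then there is $\lambda_0\in\Lambda_{j+1}$ such that
\begin{equation}\label{eq:energy}
\frac1{N(\pi_{\lambda_0}(E))}\ll\int_{\Lambda_{j+1}}\int_\R\bigg|\frac1{|E|}\sum_{x\in E}e(\xi\pi_\lambda(x))\bigg|^2W(\xi)\;d\xi\,d\lambda.
\end{equation}
This remains true if each coordinate $x_0$ is first changed by at most $\eps/4$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:fourier}]
Fix $\lambda\in\Lambda_{j+1}$ and let $\mu$ be the image under $\pi_\lambda$ of the uniform probability measure on $E$. Let $\varphi,\Phi\geq0$ be smooth, compactly supported functions of integral $1$, with $\varphi$ supported in $(-\eps/8,\eps/8)$ and $\Phi$ positive on $[-H,H]$. By Lemma \ref{lem:gaps}, every interval $J=[mH,(m+1)H)$, $m\in\Z$, contains an interval of length $\eps/4$ on which $\mu*\varphi=0$. On all of $J$ we have $\mu*\Phi\gg\mu(J)$. Hence
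\[
\Vert\mu*(\varphi-\Phi)\Vert_{L^2}^2\gg\sum_J\mu(J)^2\gg N(\pi_\lambda(E))^{-1}.
\]
As $|\hat\varphi-\hat\Phi|^2\ll W$, the claim follows from Plancherel's theorem on integrating over $\lambda$.
\end{proof}

Call a finite configuration $E$ \textit{flat} if $|x_0|\leq1$ for all $x\in E$ and $\Vert x-x'\Vert\geq\frac13$ for all distinct $x,x'\in E$. By \eqref{eq:coords}, $T$-separated sets of bounded $\rho_T$-diameter give a flat configuration along a subsequence of $T\to\infty$, and distances change by a factor of at most $3$. We write $E(x,r):=\{x'\in E:\Vert x-x'\Vert\leq r\}$.

\begin{claim}\label{claim:linear}
If $E$ is a flat configuration of $Y_k$, then $|E(x,r)|\ll r$ for all $x\in E$ and $r\geq1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:linear}]
Choose $E'\subset E(x,r)$ with $|E'|\gg|E(x,r)|$ on which the coordinate $x_0$ varies by at most $\eps/4$, and change this coordinate to a constant. Apply \eqref{eq:energy} to $E'$ and substitute $\zeta=(\xi\lambda,-\xi\lambda^2)$, which has Jacobian $|\xi|\lambda^2$. The projections of $E'$ have diameter $O(r)$, so
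\[
\frac1r\ll\int_{\R^2}\bigg|\frac1{|E'|}\sum_{x'\in E'}e(\zeta_1x_1'+\zeta_2x_2')\bigg|^2\frac{d\zeta}{(1+|\zeta|)^5}\ll\frac1{|E'|}.
\]
The last step is the large sieve inequality on unit squares.
\end{proof}

Now fix $j\leq k-1$. We may assume that $\theta(Y_j)>0$, and we fix exponents
\[
0<\sigma<s_1<s<s_0<\theta(Y_j)\quad\text{with }\sigma<\tfrac12.
\]
For a small constant $\kappa_1>0$, let $Z_K$ be the set of $y\in Y_{j+1}$ such that
\[
N\big(\{t\in[-r,r]:yh(t)\in Y_{j+1}\}\big)\geq\kappa_1r^s\quad\text{for all }1\leq r\leq K.
\]

\begin{claim}\label{claim:rich}
There are $\kappa_1,\kappa_2>0$ such that $Z_K$ is $(s_1,\kappa_2)$-thick for every $K$.
\end{claim}

We show how the claim implies the proposition. Let $K$ be large; no implied constant below depends on it. By the claim, $Z_K$ has a flat configuration $E$ of diameter $O(K)$ with $|E|\gg K^{s_1}$. Choose $x^*\in E$ and $1\leq r\leq K$ maximizing $|E(x^*,r)|r^{-\sigma}$, and put $E_0:=E(x^*,r)$. The maximum is $\gg K^{s_1-\sigma}$ and $|E_0|\ll r$, so $r\to\infty$ as $K\to\infty$. By maximality, $|E(x,r')|\leq|E_0|(r'/r)^\sigma$ for $x\in E$ and $1\leq r'\leq r$. Since $\sigma<\frac12$, summing dyadically gives
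\begin{equation}\label{eq:frostman}
\frac1{|E_0|^2}\sum_{x,x'\in E_0}(1+\Vert x-x'\Vert)^{-\frac12}\ll r^{-\sigma}.
\end{equation}

The points of $X$ that give rise to $E_0$ lie in $Z_K$. Passing to a further subsequence, we obtain for each $x\in E_0$ a set $B_x\subset[-r,r]$ of exactly $M\gg r^s$ numbers, at least $1$ apart, such that
\[
\widetilde E:=\{x+(t,0,0):x\in E_0,\ t\in B_x\}
\]
is a configuration of $Y_{j+1}$. We apply Claim \ref{claim:fourier} to $\widetilde E$. By the large sieve, the sums $S_x(\xi):=\sum_{t\in B_x}e(\xi(x_0+t))$ have mean square $O(M)$ on every unit interval. By van der Corput's lemma, for $\Delta=x-x'$,
\[
\int_{\Lambda_{j+2}}e\left(\xi(\lambda\Delta_1-\lambda^2\Delta_2)\right)d\lambda\ll\max\big(1,|\xi|^{-\frac12}\big)(1+\Vert\Delta\Vert)^{-\frac12}.
\]
Expanding the square and using \eqref{eq:frostman}, we see that the right-hand side of \eqref{eq:energy} is
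\[
\ll\frac1{|E_0|^2M^2}\sum_{x,x'\in E_0}(1+\Vert x-x'\Vert)^{-\frac12}\int_\R\frac{|S_x(\xi)S_{x'}(\xi)|}{(1+|\xi|)^4}\,d\xi\ll r^{-\sigma-s}.
\]
So for some $\lambda\in\Lambda_{j+2}$, the set $B:=\pi_\lambda(\widetilde E)$ has $N(B)\gg r^{s+\sigma}$, while its diameter is $O(r)$. Letting $K\to\infty$ shows that $s+\sigma\leq1$. If $j\leq k-2$, then $B$ is a pattern of $Y_{j+2}$ by \eqref{eq:transfer}, and Lemma \ref{lem:leaf} gives $\theta(Y_{j+2})\geq s+\sigma$.

Finally, let $s\to\theta(Y_j)$ and $\sigma\to\min(\theta(Y_j),\frac12)$. The first inequality forces $\theta(Y_j)\leq\frac12$, and the second then gives $\theta(Y_{j+2})\geq2\theta(Y_j)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:rich}]
Let $R\geq K$. No implied constant will depend on $K$ or $R$. As $s_0<\theta(Y_j)$, we can take sets $F\subset Y_j$ as in the definition of thickness, with exponent $s_0$ and radii up to $R$. Concentric balls of radii $2R$ and $R$ in these sets give, in the limit, a flat configuration $E$ of $Y_j$ of diameter at most $12R$ and a subset $E'\subset E$ such that
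\[
|E'|\gg R^{s_0},\qquad|E(x,r)|\gg r^{s_0}\quad\text{for }x\in E'\text{ and }1\leq r\leq R.
\]

Let $m_\lambda(x,r)$ be the number of $x'\in E(x,r)$ with $|\pi_\lambda(x-x')|\leq1$. For $\Delta=x-x'\neq0$, this inequality implies $|\Delta_1-\lambda\Delta_2|\leq3$, so it holds for a set of $\lambda\in\Lambda_{j+1}$ of measure $O(1/\Vert\Delta\Vert)$. By Claim \ref{claim:linear},
\[
\int_{\Lambda_{j+1}}m_\lambda(x,r)\;d\lambda\ll\log2r.
\]
The same bound holds for the average $M_\lambda(x,r)$ of $m_\lambda(x',2r)$ over $x'\in E(x,r)$. With $r$ running over powers of two, the function
\[
Q_\lambda(x):=R^{s-s_0}m_\lambda(x,12R)+\sum_{1\leq r\leq K}r^{s-s_0}M_\lambda(x,r)
\]
therefore has integral $O(1)$ over $\Lambda_{j+1}$. By Markov's inequality, there are $\lambda\in\Lambda_{j+1}$ and $E''\subset E'$ with $|E''|\geq\frac12|E'|$ such that $Q_\lambda\ll1$ on $E''$.

By \eqref{eq:transfer}, there is $z$ with $zh(\pi_\lambda(E))\subset Y_{j+1}$. For $x\in E''$ and a power of two $r\leq K$, the set $\pi_\lambda(E(x,r))$ lies within $8r$ of $\pi_\lambda(x)$, and the Cauchy--Schwarz inequality gives
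\[
N\big(\pi_\lambda(E(x,r))\big)\geq\frac{|E(x,r)|}{M_\lambda(x,r)}\gg r^s.
\]
Thus $zh(\pi_\lambda(x))\in Z_K$, provided that $\kappa_1$ is small enough. So $\pi_\lambda(E'')$ is a pattern of $Z_K$ of diameter $O(R)$. The bound on the first term of $Q_\lambda$ gives $N(\pi_\lambda(E''))\gg R^s$. As $R$ is arbitrarily large, Lemma \ref{lem:leaf} shows that $Z_K$ is $(s_1,\kappa_2)$-thick with $\kappa_2$ independent of $K$. This completes the proof of Theorems \ref{thm:general} and \ref{thm:compact}.
\end{proof}

\end{document}
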